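\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Dp}{\D^{\rm pos}}
\newcommand{\Dn}{\D^{\rm neg}}

\begin{document}

\title[Sharpness of the Morton-Franks-Williams inequality]{Sharpness of the Morton-Franks-Williams inequality for arbitrary link diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the oriented link diagrams that attain the Morton-Franks-Williams bound for the crossing number, with no assumption on the signs of the crossings. For homogeneous diagrams and for all closed braids, the criterion is that the positive part and the negative part of the diagram are generated by three local moves, and that no two Seifert circles share crossings of opposite signs. In general, one adds the non-vanishing of a polynomial of the Seifert graph. We also prove that recognising sharpness is NP-complete, already for closed positive braids.
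\end{abstract}

\maketitle

\section{Introduction}

The crossing number and the braid index of a link are minima over all its diagrams, and it is seldom visible whether a given diagram attains them. Polynomial invariants provide certificates of minimality. For the Jones polynomial, the certificate works exactly for connected sums of reduced alternating diagrams \cite{Tur87}, and the Kauffman polynomial leads to adequate diagrams \cite{Thi88}. This paper addresses the same question for the HOMFLY-PT polynomial $\P$, normalised by $\P({\rm unknot})=1$ and $a^{-1}\P(\D_+)-a\P(\D_-)=z\P(\D_0)$.

Let $\D$ be an oriented diagram with $\Cr(\D)$ crossings, writhe $\omega(\D)$, and $s(\D)$ Seifert circles. By H. Morton \cite{Mor86} and by J. Franks and R. Williams \cite{FW87},
\begin{align}
\tag{U}\label{U} &\deg_z^+\P(\D)\leqslant \Cr(\D)-s(\D)+1,\\
\tag{L}\label{L} &\omega(\D)-s(\D)+1\leqslant \deg_a^-\P(\D),\\
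\tag{R}\label{R} &\deg_a^+\P(\D)\leqslant \omega(\D)+s(\D)-1,
\end{align}
where $\deg^+$ and $\deg^-$ are the highest and the lowest degrees. Consequently,
\begin{align}\tag{MFW}\label{MFW}
\deg_z^+\P(\D)+\tfrac12\left(\deg_a^+\P(\D)-\deg_a^-\P(\D)\right)\leqslant\Cr(\D),
\end{align}
and equality here amounts to equality in all three bounds.

I. Alekseev \cite{Ale22} asked which diagrams satisfy this equality and gave the answer for positive ones. In braid notation, consider the following local moves on coherently oriented strands:
\[
1\mapsto\sigma^2\ \ (\text{\it shackle move}),\qquad
\sigma\mapsto\sigma^2\ \ (\text{\it doubling}),\qquad
\sigma_1\sigma_2\sigma_1\leftrightarrow\sigma_2\sigma_1\sigma_2\ \ (\text{\it Artin move}).
\]
Call a positive diagram {\it admissible} if these moves produce it from a diagram without crossings.\footnote{Throughout, the connected pieces of a diagram may be repositioned freely with respect to each other.} Alekseev's theorem says that \eqref{R} is sharp for a positive diagram if and only if the diagram is admissible. The bounds \eqref{U} and \eqref{L} are always sharp for such diagrams. The case of closed positive braids is due to J. Gonz\'alez-Meneses and P. M. G. Manch\'on \cite{GMM14}.

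For alternating diagrams, Y. Diao, G. Hetyei, and P. Liu \cite{DHL19} proved that \eqref{L} and \eqref{R} are both sharp exactly when no two Seifert circles share just one crossing. Sufficient conditions in terms of full twists appear in \cite{FW87,Nak21} and, for diagrams with crossings of both signs, in \cite{Ale20}.

\subsection{Main results}

We call a diagram {\it uniform} if no two of its Seifert circles are joined by both a positive and a negative crossing. A diagram is {\it homogeneous} \cite{Cro89} if the sign is constant on each block of its Seifert graph $\Gamma(\D)$. Positive and alternating diagrams are homogeneous, and homogeneous diagrams are uniform. Let $\Dp$ be the result of smoothing all negative crossings of $\D$, and let $\Dn$ be the result of smoothing all positive ones. A bar denotes the mirror image.

\begin{theorem}\label{ThmUniform}
Let $\D$ be a uniform diagram. The bound \eqref{R} is sharp for $\D$ if and only if $\Dp$ is admissible. The bound \eqref{L} is sharp for $\D$ if and only if $\overline{\Dn}$ is admissible.
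\end{theorem}

Thus, the way in which positive crossings interleave with negative ones is irrelevant. Uniformity is needed for both implications, as the closures of $\sigma\sigma^{-1}$ and $\sigma^2\sigma^{-1}$ show. For \eqref{MFW}, however, it costs nothing, because it follows from equality in \eqref{U}.

To state the general criterion, let $G$ be a bipartite graph with $n$ vertices. Let $\varepsilon_k(G)$ be the number of distinct vertex-degree functions of multisets of $k$ edges of $G$. The {\it interior polynomial} of $G$ is $I_G(x)=(1-x)^{n-1}\sum_{k\geqslant0}\varepsilon_k(G)x^k$ (see \cite{KP17}). If the edges have signs and $N$ is the set of negative ones, K. Kato \cite{Kat17} defines
\begin{equation}\label{Signed}
I^+_G(x)=\sum_{S\subseteq N}(-1)^{|S|}I_{G\setminus S}(x).
\end{equation}

\begin{theorem}\label{ThmAll}
An arbitrary oriented diagram $\D$ satisfies the equality in \eqref{MFW} if and only if
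\begin{enumerate}
\item[(i)] $\D$ is uniform;
\item[(ii)] $\Dp$ and $\overline{\Dn}$ are admissible;
\item[(iii)] $I^+_{\Gamma(\D)}\neq0$.
\end{enumerate}
If $\D$ is homogeneous, then (i) and (iii) hold automatically. If $\D$ is a closed braid, then (iii) follows from (i).
\end{theorem}

Condition (iii) is Kato's criterion for \eqref{U}. It depends only on the signed Seifert graph, but we have no description of it by local moves. It cannot be omitted: a cycle of four Seifert circles, joined alternately by two positive and by two negative crossings, satisfies (i) and (ii) but not (iii).

\subsection{Complexity of links}

The bounds \eqref{L} and \eqref{R} estimate the least number of Seifert circles, which is the braid index by \cite{Yam87}. Hence we obtain the following.

\begin{corollary}
Let $\D$ be a uniform diagram such that $\Dp$ and $\overline{\Dn}$ are admissible. Then $s(\D)$ is the braid index of the link. If, in addition, $\D$ is homogeneous or satisfies (iii), then $\Cr(\D)$ is the crossing number of the link.
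\end{corollary}

For instance, take a positive word in $\sigma_1,\ldots,\sigma_{k-1}$ and a positive word in $\sigma_k,\ldots,\sigma_{n-1}$, both with admissible closures, and invert each letter of the second one. Every shuffle of the two words closes to a diagram with the least possible number of crossings.

\subsection{Complexity of recognition}

It is remarked in \cite{Ale22} that admissibility, unlike adequacy, gives no quick test. We show that no quick test exists unless ${\rm P}={\rm NP}$. We also show that the situation is worse for \eqref{R} without uniformity. Recall that ${\rm coC_=P}$ is the class of problems asking whether two $\#{\rm P}$ functions differ on a given input.

\begin{theorem}\label{ThmHard}
\leavevmode
\begin{enumerate}
\item[(i)] Deciding whether \eqref{MFW} is sharp for a closed braid is NP-complete, and so is deciding whether \eqref{R} is sharp for a uniform diagram. Both problems remain NP-hard for closed positive braids.
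\item[(ii)] Deciding whether \eqref{R} is sharp for an arbitrary closed braid is ${\rm coC_=P}$-hard.
\end{enumerate}
\end{theorem}

By \cite{TO92,Tar93}, a ${\rm coC_=P}$-hard problem does not lie in the polynomial hierarchy unless the hierarchy collapses. So, barring a collapse, no extension of Theorem \ref{ThmUniform} to all diagrams can provide efficiently verifiable certificates.

The paper is organized as follows. Section 2 sets up a version of the castles of \cite{DHL19,Ale22}. In Section 3, we derive a recursion for the extreme coefficient of $\P$. Section 4 contains the main new ingredient, Lemma \ref{Key}, and the proofs of Theorems \ref{ThmUniform} and \ref{ThmAll}. Section 5 proves Theorem \ref{ThmHard}.

\section{Link diagram anatomy}

We draw diagrams on an oriented sphere and view them as Seifert circles joined by disjoint signed arcs, the crossings. To smooth a crossing is to erase its arc.

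Each Seifert circle bounds a {\it left disk} and a {\it right disk}. A crossing lies to the left of one of its two circles, the {\it lower} one, and to the right of the other, the {\it upper} one. These circles are lower and upper {\it neighbours} of each other, and their common crossings occur in the same cyclic order on both. The left disks of the upper neighbours of a circle $C$ are disjoint and lie inside the left disk of $C$. Therefore, passing repeatedly to a lower neighbour leads to a {\it source}, a circle with no lower neighbours. {\it Sinks} are defined symmetrically. Reversing the orientation of the whole diagram exchanges lower and upper, and it preserves $\P$ and the signs of the crossings.

\subsection{Castles}

The following notion is a variant of the trap-free castles of \cite{DHL19}.

\begin{definition}
A {\it castle} of $\D$ is a rectangle in the sphere, with horizontal coordinate called {\it time}, that meets $\D$ as follows.
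\begin{enumerate}
\item The Seifert circles meet it in arcs called {\it floors}. The {\it base floor} has level $0$ and runs from the left side to the right side. Any other floor comes down from the top side, runs from left to right at an integer height $j\geqslant1$, its {\it level}, and returns to the top side. Its time interval lies inside that of a floor of level $j-1$, its {\it parent}. Floors with the same parent have disjoint time intervals.
\item The crossings in the rectangle, called {\it ladders}, are positive. Each is a vertical segment joining a floor to its parent.
\item Different floors lie on different Seifert circles, and all crossings on the circle containing the base floor are ladders.
\end{enumerate}
\end{definition}

A ladder between levels $i$ and $i+1$ has {\it level} $i$ and is denoted by $\sigma_i$. The ladders, together with the starts and the ends of floors of positive level, are the {\it events} of the castle. We assume that they occur at different times. At any moment there is at most one floor of each level, so near that moment the castle looks like a braid.

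\subsection{Existence of castles}

The next lemma is due to \cite{DHL19}, with a proof amended in \cite{Ale22}. We prove the form that we need by the same idea of passing into a trap.

\begin{lemma}\label{Exist}
Let $\D$ be a positive diagram with at least one crossing. After repositioning its pieces and possibly reversing its orientation, $\D$ has a castle with a ladder of level $0$.
\end{lemma}

\begin{proof}
We may assume that $\D$ is connected. Let $F$ be an open arc of a circle $C$, and let $C'$ be an upper neighbour sharing crossings with $F$. List these crossings along $F$. The {\it child} of $F$ on $C'$ is the arc of $C'$ from just before the first of them to just after the last. Two consecutive crossings of the list, with the segments of the two arcs between them, bound a disk lying to the left of $C$ and to the right of $C'$. This disk is a {\it brace}, and the two segments are its {\it sides}. A brace is a {\it trap} if its interior meets the diagram.

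A {\it scaffold} consists of a source with one point removed and all the descendants of this arc. The same construction with lower and upper exchanged, starting at a sink, also gives a scaffold. Choose a scaffold with the fewest Seifert circles inside its braces. By symmetry, we may assume that it starts at a source. We claim that it has no traps.

Otherwise, let $L$ be a trap of the lowest level, with sides $G\subset C$ (lower) and $G'\subset C'$ (upper). Since $\D$ is connected, some circle $A$ inside $L$ shares a crossing with $G$ or with $G'$.

Suppose it shares one with $G'$. Put $A_0=C'$ and $A_1=A$, and take successive lower neighbours $A_2,\ldots,A_r$ until $A_r$ is a source. Let $\Delta_0=L$, and for $i\geqslant1$ let $\Delta_i$ be the right disk of $A_i$, so that $\Delta_0\supset\Delta_1\supset\ldots\supset\Delta_r$. Choose $p_0\in C'\setminus G'$. For $i\geqslant 1$, list the common crossings of $A_{i-1}$ and $A_i$ starting from $p_{i-1}$, and let $p_i\in A_i$ be a point just before the first one.

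Consider the scaffold starting at $A_r\setminus\{p_r\}$. By descending induction, its arc on $A_i$, if there is one, avoids $p_i$, and its arc on $C'$ lies in $G'$. Its braces are of the following kinds, where $1\leqslant i\leqslant r$.
\begin{itemize}
\item Braces between $A_i$ and $A_{i-1}$. They lie in $\Delta_{i-1}$.
\item Braces between $A_i$ and another upper neighbour $B$. Their lower sides avoid $p_i$, so they contain neither the crossing next to $p_i$ nor the circle $A_{i-1}$. Hence they lie in $\Delta_{i-1}$.
\item Braces in the left disk of such a circle $B$. They lie in $\Delta_{i-1}$ as well.
\item Braces above $C'$. They are braces of the old scaffold.
\end{itemize}
None of them has $A$ in its interior, and each is an old brace or lies in $L$. This contradicts the choice of the scaffold.

If $A$ shares a crossing with $G$, we argue in the same way with lower and upper exchanged. Only the last kind of braces, now those below $C$, needs a comment. Since $L$ has the lowest level, every crossing on the right side of $G$ leads to the parent arc, and the same holds for all arcs further down. So these braces are old braces that are not traps. We get the same contradiction.

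Thus, there are no traps. It follows that each arc of the scaffold has on its right only crossings with its parent, and that the crossings leading to different children of an arc do not interleave. Different arcs lie on different circles, because the left disks of different upper neighbours are disjoint. Hence a thin neighbourhood of the arcs, their crossings, and the braces is a castle.
\end{proof}

\section{The extreme coefficient}

Let $\tau(\D)$ be $(-z)^{s(\D)-1}$ times the coefficient of $a^{\omega(\D)+s(\D)-1}$ in $\P(\D)$. Thus, \eqref{R} is sharp if and only if $\tau(\D)\neq0$. We use the following properties.
\begin{enumerate}
\item[(T1)] $\tau(\D_+)=\tau(\D_-)+z\tau(\D_0)$. In particular, the relation $\sigma^2=1+z\sigma$ may be applied locally.
\item[(T2)] Isotopies that preserve $\omega$ and $s$ preserve $\tau$, and so does adding a circle without crossings. If $\Cr(\D)=0$, then $\tau(\D)=1$.
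\item[(T3)] If some Seifert circle carries exactly one crossing and this crossing is positive, then $\tau(\D)=0$.
\end{enumerate}
The first two follow from the definition of $\P$. For the third, remove the curl, which lowers $\omega+s$ by two, and apply \eqref{R}.

\subsection{Dead ends}

A {\it staircase} $c_j$ is a sequence of consecutive events $\sigma_0\sigma_1\cdots\sigma_{j-1}$. The braid relations and (T1) give
\begin{equation}\label{Stair}
c_j\sigma_i=
\begin{cases}
\sigma_ic_j, & i>j,\\
c_{j+1}, & i=j,\\
c_{j-1}+zc_j, & i=j-1,\\
\sigma_{i+1}c_j, & i\leqslant j-2.
\end{cases}
\end{equation}

\begin{lemma}\label{Dead}
Suppose a castle of $\D$ contains a staircase $c_j$ with $j\geqslant1$, no ladder of level $0$ precedes it, and the next event is the end of the floor $F$ of level $j$. Then $\tau(\D)=0$, whatever the signs of the crossings outside the castle.
\end{lemma}

\begin{proof}
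We use induction on the number of events after the end of $F$. If there are none, then $j=1$ and (T3) applies. Otherwise, the first of them is of one of three types. In each case, we keep $\tau$ and the hypothesis and decrease the number of such events by one.

{\it A ladder $\sigma_i$.} Here $i\leqslant j-2$. Extend $F$ beyond this ladder and apply $c_j\sigma_i=\sigma_{i+1}c_j$.

{\it The end of the parent of $F$.} Here $j\geqslant2$, and the two floors leave the rectangle along adjacent parallel arcs. Slide the last crossing of the staircase along these arcs out of the rectangle, and let $F$ end before the staircase. The hypothesis now holds for $c_{j-1}$.

{\it The start of another floor $F'$ of level $j$.} The outgoing arc of $F$ and the incoming arc of $F'$ are adjacent and oppositely oriented, and they lie on different Seifert circles. Push one across the other by a second Reidemeister move, choosing the lower new crossing to be positive and placing the upper one outside the rectangle. This is a Vogel move \cite{Vog90}: the two circles merge and a small circle appears, so $\omega$ and $s$ do not change. Now $F$ and $F'$ form a single floor. The small circle provides a floor of level $j+1$, whose only ladder is the lower new crossing. We again have a castle, and the hypothesis holds for $c_{j+1}$.
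\end{proof}

\subsection{Routes}

A {\it route} $\gamma$ in a castle is a walk along floors and ladders, in the direction of time, from the left end of the base floor to its right end. While on a floor of level $j$, the route must climb any ladder $\sigma_j$ that it meets. At a ladder $\sigma_{j-1}$, it either descends or passes by. It must leave a floor of positive level before that floor ends. Let $c(\gamma)$ be the number of climbs and $p(\gamma)$ the number of ladders passed by.

The diagram $\D/\gamma$ has the same Seifert circles as $\D$ and is obtained as follows. Smooth all ladders met by $\gamma$. {\it Raise} each ladder $\sigma_i$ that occurs while $\gamma$ is at a level $j\geqslant i+2$, that is, replace it with $\sigma_{i+1}$ at the same time. Keep all other crossings. Note that
\begin{equation}\label{Count}
\Cr(\D)=\Cr(\D/\gamma)+2c(\gamma)+p(\gamma).
\end{equation}

Routes correspond to the first phase of the resolving trees of \cite{DHL19}. For closed braids, iterating them gives distinguished subexpressions in the sense of V. Deodhar \cite{Deo85}.

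\begin{proposition}\label{Routes}
For any castle of $\D$, we have $\tau(\D)=\sum_\gamma z^{p(\gamma)}\tau(\D/\gamma)$, where the sum is over all routes.
\end{proposition}

\begin{proof}
Place the empty staircase $c_0$ at the left side and move it through the events one by one, using \eqref{Stair} at the ladders. No ladder of level $0$ is left behind it. The staircase $c_j$ moves freely past the start of a floor and past the end of a floor of level greater than $j$. If it arrives at the end of a floor of level $j$, the corresponding term vanishes by Lemma \ref{Dead}. The surviving terms are indexed by routes, with $j$ being the current level, and they are $z^{p(\gamma)}\tau(\D/\gamma)$.
\end{proof}

\subsection{Positive diagrams}

If a castle has a ladder of level $0$, then each route has $c(\gamma)\geqslant1$. So Lemma \ref{Exist}, Proposition \ref{Routes}, and induction on the number of crossings show that for a positive diagram, $\tau(\D)$ is a polynomial in $z$ with non-negative coefficients. We define the {\it defect} of a positive diagram by
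\[
d(\D)=\tfrac12\left(\Cr(\D)-\deg\tau(\D)\right),
\]
with $d(\D)=\infty$ if $\tau(\D)=0$. As there are no cancellations, \eqref{Count} yields, for any castle,
\begin{equation}\label{Min}
d(\D)=\min_\gamma\left(c(\gamma)+d(\D/\gamma)\right).
\end{equation}
Similarly, if $\D_1$ and $\D_0$ are obtained from $\D$ by replacing a fragment $\sigma^2$ with $\sigma$ and with $1$, then
\begin{equation}\label{Square}
d(\D)=\min\left(d(\D_1),\ d(\D_0)+1\right).
\end{equation}

The next lemma adapts an argument of \cite[Section 4]{Ale22}.

\begin{lemma}\label{Local}
Suppose a castle has a ladder of level $0$ and admits a route. Then, after sliding ladders along their floors, it contains consecutive events $\sigma_i\sigma_i$ or $\sigma_{i+1}\sigma_i\sigma_{i+1}$.
\end{lemma}

\begin{proof}
Consider a visit of the route to its highest floor. It shows that for some $i$, two ladders $\sigma_i$ join the same floors and have no $\sigma_i$ or $\sigma_{i+1}$ between them. Take such a pair with $i$ minimal. The ladders $\sigma_{i-1}$ between them all join the same two floors, so by minimality there is at most one. Nothing else is attached to the two floors of the pair in between, so we can slide these two or three ladders together.
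\end{proof}

For completeness, we deduce Alekseev's theorem.

\begin{proposition}[\cite{Ale22}]\label{Positive}
A positive diagram $\D$ is admissible if and only if $\tau(\D)\neq0$.
\end{proposition}

\begin{proof}
By (T1), (T2), and non-negativity, the three moves preserve the non-vanishing of $\tau$. Conversely, let $\tau(\D)\neq0$ and $\Cr(\D)>0$, and take a castle from Lemma \ref{Exist}. Apply moves $\sigma_{i+1}\sigma_i\sigma_{i+1}\mapsto\sigma_i\sigma_{i+1}\sigma_i$ as long as possible. This process stops, since it lowers the sum of the levels of the ladders. The resulting castle admits a route, because $\tau\neq0$. By Lemma \ref{Local}, it contains $\sigma_i\sigma_i$. By \eqref{Square}, one of the diagrams $\D_0$ and $\D_1$ has $\tau\neq0$, and we conclude by induction on the number of crossings.
\end{proof}

\section{Proof of Theorems \ref{ThmUniform} and \ref{ThmAll}}

For a pair $e$ of Seifert circles, let $\D\setminus e$ denote the result of smoothing all the crossings that join them. We refer to these as {\it $e$-crossings}.

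\begin{lemma}\label{Key}
If a positive diagram $\D$ has at least one $e$-crossing, then
\[
d(\D)\geqslant d(\D\setminus e)+1.
\]
In particular, if $\D$ is admissible, then so is $\D\setminus e$.
\end{lemma}

We postpone the proof to Section \ref{ProofKey} and first derive the theorems.

\begin{proof}[Proof of Theorem \ref{ThmUniform}]
Let $N$ be the set of negative crossings of $\D$. For $S\subseteq N$, let $\D_S$ be the positive diagram obtained by switching the crossings of $S$ and smoothing those of $N\setminus S$. Then $\D_\varnothing=\Dp$, and (T1) gives
\[
\tau(\D)=\sum_{S\subseteq N}(-z)^{|N\setminus S|}\,\tau(\D_S).
\]
The term indexed by $S$ has degree $\Cr(\D)-2d(\D_S)$.

Since $\D$ is uniform, a pair of circles joined by a crossing of $S$ is joined by no positive crossing of $\D$. Hence $\Dp$ is obtained from $\D_S$ by applying the operation of Lemma \ref{Key} to all such pairs. Thus, $d(\D_S)\geqslant d(\Dp)+1$ for every non-empty $S$.

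If $\tau(\Dp)=0$, it follows that all terms vanish. Otherwise, the term with $S=\varnothing$ has larger degree than all the others, so $\tau(\D)\neq0$. Proposition \ref{Positive} now gives the statement about \eqref{R}. The statement about \eqref{L} follows by applying it to $\overline{\D}$, since $\P(\overline{\D})(a,z)=\P(\D)(-a^{-1},z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmAll}]
We use \cite[Theorem 1.1]{Kat17}, which builds on \cite{KM17,KP17,MP93}: for every oriented diagram $\D$, the coefficient of $z^{\Cr(\D)-s(\D)+1}$ in $\P(\D)$ equals
\[
a^{\omega(\D)-s(\D)+1}\,I^+_{\Gamma(\D)}(a^2).
\]
So \eqref{U} is sharp if and only if (iii) holds.

Suppose a negative edge $f$ of $\Gamma(\D)$ is parallel to a positive edge. The interior polynomial does not depend on the multiplicities of edges, so the terms of \eqref{Signed} indexed by $S$ and $S\cup\{f\}$ cancel for each $S\not\ni f$. Therefore, (iii) implies (i). Under (i), Theorem \ref{ThmUniform} says that \eqref{L} and \eqref{R} are both sharp if and only if (ii) holds.

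Finally, \eqref{U} is sharp for homogeneous diagrams by \cite[Theorem 4]{Cro89}. A uniform closed braid is homogeneous, because each block of its Seifert graph has at most two vertices.
\end{proof}

\subsection{Proof of Lemma \ref{Key}}\label{ProofKey}

We use induction on $\Cr(\D)$ and may assume that $d(\D)<\infty$. The induction hypothesis also gives $d(\mathcal E)\geqslant d(\mathcal E\setminus e)$ for every positive diagram $\mathcal E$ with fewer crossings, whether or not it has $e$-crossings. Fix a castle with a ladder of level $0$.

\medskip
{\bf Step 1.} Suppose some $e$-crossing is a ladder of level $0$. We use a second induction, on the sum of the levels of the ladders. Since $\tau(\D)\neq0$, Lemma \ref{Local} applies.

Assume that the castle contains $\sigma_i\sigma_i$, and let $\D_0$ and $\D_1$ be as in \eqref{Square}. If these two ladders are not $e$-crossings, then $d(\D_k)\geqslant d(\D_k\setminus e)+1$ for $k=0,1$. It remains to apply \eqref{Square} to both $\D$ and $\D\setminus e$. If they are $e$-crossings, then $\D_0\setminus e=\D_1\setminus e=\D\setminus e$. Hence $d(\D_1)\geqslant d(\D\setminus e)+1$ and $d(\D_0)\geqslant d(\D\setminus e)$, and \eqref{Square} gives the result.

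Assume that the castle contains $\sigma_{i+1}\sigma_i\sigma_{i+1}$. Let $\D'$ be obtained by replacing it with $\sigma_i\sigma_{i+1}\sigma_i$. By the second induction,
\[
d(\D)=d(\D')\geqslant d(\D'\setminus e)+1.
\]
The ladders $\sigma_{i+1}$ are not $e$-crossings. If $\sigma_i$ is not one either, then $\D\setminus e$ and $\D'\setminus e$ differ by an Artin move. Otherwise, $\D\setminus e$ is obtained from $\D'\setminus e$ by a doubling. In both cases, $d(\D'\setminus e)\geqslant d(\D\setminus e)$, by (T2) or by \eqref{Square}.

\medskip
From now on, no $e$-crossing is a ladder of level $0$. Let $\gamma$ be a route attaining the minimum in \eqref{Min}.

\medskip
{\bf Step 2.} Suppose $\gamma$ climbs no $e$-crossing. Every ladder that is smoothed, raised, or created in passing to $\D/\gamma$ joins two floors between which $\gamma$ has climbed. So the $e$-crossings are not affected. Hence $\gamma$ is a route for $\D\setminus e$, and $(\D/\gamma)\setminus e=(\D\setminus e)/\gamma$. By the induction hypothesis and \eqref{Min},
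\[
d(\D)=c(\gamma)+d(\D/\gamma)\geqslant c(\gamma)+d((\D\setminus e)/\gamma)+1\geqslant d(\D\setminus e)+1.
\]

\medskip
{\bf Step 3.} Suppose $\gamma$ climbs an $e$-crossing, from a floor $F$ of level $k\geqslant1$ to a floor $F'$. An {\it excursion} is a closed time interval from a climb of $\gamma$ from $F$ to $F'$ until its next descent to $F$. We split $\gamma$ into a lower and an upper route.

Let $\gamma'$ agree with $\gamma$ outside the excursions and stay on $F$ during them. During an excursion, all ladders going up from $F$ are $e$-crossings. Hence $\gamma'$ is a route for $\D\setminus e$. Put $\D'=(\D\setminus e)/\gamma'$. Since $\gamma'$ never visits $F'$, the diagram $\D'$ has no ladders between $F$ and $F'$, and its ladders above $F'$ are those of $\D$.

Insert a new thin Seifert circle into the empty strip of $\D'$ between $F$ and $F'$, with its upper side oriented from left to right. Join it to $F'$ by a positive crossing at each time within an excursion at which $\D$ has an $e$-crossing. Call the resulting diagram $\widetilde\D$, and let $\tilde e$ be the pair formed by the new circle and the circle of $F'$. Then $\widetilde\D\setminus\tilde e$ is $\D'$ with an extra circle without crossings.

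The upper side of the new circle is the base floor of a castle of $\widetilde\D$, whose other floors are $F'$ and its descendants. Let $\tilde\gamma$ be the route in this castle that follows $\gamma$ during the excursions and stays on the base floor at other times. We have $c(\gamma)=c(\gamma')+c(\tilde\gamma)$.

\medskip
{\it Claim.} Apart from the new circle, which has no crossings in it, $\widetilde\D/\tilde\gamma$ coincides with $(\D/\gamma)\setminus e$.

\medskip
Indeed, outside the excursions, both diagrams result from applying $\gamma$ and smoothing the $e$-crossings. Consider a ladder $\sigma_i$ of $\D$ that occurs during an excursion. If $i\leqslant k-2$, it is raised both by $\gamma$ and by $\gamma'$. If $i=k-1$, then $\gamma$ raises it to an $e$-crossing, which is then smoothed, while $\gamma'$ passes by it and so smooths it too. If $i\geqslant k$, it corresponds to a ladder of the new castle, and $\tilde\gamma$ treats it exactly as $\gamma$ does. The claim follows.

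Since $k\geqslant1$, we have $c(\gamma')\geqslant1$, so $\Cr(\widetilde\D)<\Cr(\D)$ by \eqref{Count}. Thus, the induction hypothesis applies to both $\D/\gamma$ and $\widetilde\D$. Using it together with the claim and \eqref{Min}, we obtain
\begin{align*}
d(\D)&=c(\gamma)+d(\D/\gamma)\ \geqslant\ c(\gamma')+c(\tilde\gamma)+d(\widetilde\D/\tilde\gamma)\\
&\geqslant c(\gamma')+d(\widetilde\D)\ \geqslant\ c(\gamma')+d(\D')+1\ \geqslant\ d(\D\setminus e)+1.
\end{align*}
This proves the inequality. The last assertion of the lemma follows from Proposition \ref{Positive}. \qed

\section{Proof of Theorem \ref{ThmHard}}

By Proposition \ref{Routes} and non-negativity, a positive diagram is admissible if and only if some sequence of operations $\D\mapsto\D/\gamma$ removes all its crossings. We may use the castles of Lemma \ref{Exist}, so the sequence has at most $\Cr(\D)$ steps. Each step is specified by the starting point of a scaffold and a set of ladders, and it can be checked in polynomial time. By Theorems \ref{ThmUniform} and \ref{ThmAll}, both problems in (i) belong to NP. It remains to prove hardness.

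\subsection{Hecke algebras}

Let $H_n$ be the quotient of the group ring of the braid group over $\mathbb Z[z]$ by the relations $\sigma_i^2=1+z\sigma_i$. It has a basis of positive permutation braids $T_w$, $w\in S_n$. By (T1) and (T2), applying $\tau$ to closures defines a trace on $H_n$.

Any $w\neq1$ has a reduced word in which the highest generator occurs once, so $\tau(T_w)=0$ by (T3). Thus, $\tau$ is the standard trace, an interpretation that also underlies \cite{GMM14}. In particular, $\tau(T_xT_y)$ is $1$ if $xy=1$ and $0$ otherwise (see \cite[Section 8.1]{GP00}). In $H_2$, for $k\geqslant0$, the trace $\tau(\sigma^k)$ vanishes only when $k=1$.

Divide the strands into {\it cables} of consecutive strands. Let $E$ be the linear map that keeps $T_w$ if $w$ preserves each cable and sends it to zero otherwise. Its image is the tensor product of the Hecke algebras of the cables. The map $E$ is a bimodule map over this subalgebra, and $\tau\circ E=\tau$. On the subalgebra, $\tau$ is the product of the traces of the factors.

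\begin{lemma}\label{Triangle}
Divide four strands into two cables of width two. For $x,y\in\{1,\sigma_1,\sigma_3,\sigma_1\sigma_3\}$, the element $E(\sigma_2x\sigma_2y\sigma_2)$ equals $z$ if $x=y=1$, equals $x$ if $x=y\in\{\sigma_1,\sigma_3\}$, and is zero otherwise.
\end{lemma}

\begin{proof}
For $x\neq1$, the word $\sigma_2x\sigma_2$ is reduced. Hence $E(\sigma_2h\sigma_2)=\tau(h)$ for all $h$ in the image of $E$. If $y=1$, the word equals $\sigma_2x+z\sigma_2x\sigma_2$, which gives $z\tau(x)$. If $y\in\{\sigma_1,\sigma_3\}$, it equals $\sigma_2xy\sigma_2y$, which gives $\tau(xy)y$. By reversing the word, we are left with $x=y=\sigma_1\sigma_3$. In this case, it equals $T_{w_0}\sigma_2$, where $w_0$ is the longest permutation, and both of its terms are killed by $E$.
\end{proof}

We record two consequences. First, for $h_i=u_i+v_i\sigma_1$,
\begin{equation}\label{Three}
\tau(\sigma_2h_1\sigma_2h_2\sigma_2h_3)=z\,u_1u_2u_3+v_1v_2v_3.
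\end{equation}
Second, the words $K=\sigma_2\sigma_1^2\sigma_3^2\sigma_2\sigma_1^2\sigma_3^2\sigma_2$ and $K'=K\sigma_1^{-1}\sigma_3^{-1}$ satisfy
\begin{equation}\label{Links}
E(K)=z(1+z\sigma_1+z\sigma_3),\qquad E(K')=z(\sigma_1\sigma_3-z^2).
\end{equation}

\subsection{Wires}

Let $\beta$ be a braid word divided into cables, and let $A$ and $B$ be two of them, with $A$ below $B$. Add two new cables $P$ and $Q$ of width two at the bottom, with $P$ below $Q$, and place a word $g$ on their four strands. Let $T_w$ move $P$ to just below $A$ and move $Q$ to just below $B$. In this new position, let $g'$ be the product of a word on $P\cup A$ and a word on $Q\cup B$. Put
\[
\beta'=g\,\beta\,T_w\,g'\,T_{w^{-1}}.
\]

\begin{lemma}\label{Glue}
If the cables before and after $T_w$ are identified, then $E(\beta')=E(g)E(\beta)E(g')$.
\end{lemma}

\begin{proof}
Consider two partitions of the strands. The first consists of $P\cup Q$ and the union of the old cables. The second consists of $P\cup A$, $Q\cup B$, and the remaining cables. Their common refinement is the partition into cables.

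Let $x$ preserve the parts of the first partition, and let $y$ preserve the parts of the second one in the new position. Two strands in one part of either partition do not cross in $T_w$. Hence
\[
\tau(T_xT_wT_yT_{w^{-1}})=\tau(T_{w^{-1}x}T_{wy}).
\]
This is $1$ if $x=wy^{-1}w^{-1}$ and $0$ otherwise. In the first case, $x$ preserves both partitions and hence each cable. Therefore, $\tau(hT_wg'T_{w^{-1}})=\tau(E(h)E(g'))$ for every linear combination $h$ of such elements $T_x$. Taking $h=T_ug\beta$, where $u$ runs over the permutations preserving each cable, proves the lemma.
\end{proof}

Write $\sigma_A$ for the lowest generator of a cable $A$. We make two choices of $g$ and $g'$, and we do not use $P$ and $Q$ again afterwards. After the trace is taken over $P$ and $Q$, the effect of the construction is to multiply $E(\beta)$ by
\[
\sum_{x,y\in\{0,1\}}W(x,y)\,\sigma_A^x\sigma_B^y
\]
for a certain matrix $W$.

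\medskip
{\it The positive wire.} Let $g=K\sigma_1\sigma_3$. Let $g'$ consist of one copy of $K$ on $P$ and the two lowest strands of $A$, and one copy on $Q$ and the two lowest strands of $B$. By \eqref{Links}, each copy of $K$ supplies a generator to at most one of its two cables. Each of $P$ and $Q$ already carries one generator and needs at least one more for its trace to be non-zero. Along the path $A,P,Q,B$, this can be achieved unless both $A$ and $B$ are supplied. So $W(1,1)=0$, and the other three entries are non-zero polynomials with non-negative coefficients.

\medskip
{\it The signed wire.} Let $g=K'$, and use $K'$ instead of $K$ in $g'$. The traces over $P$ and $Q$ force the three copies of $K'$ to contribute the same term of \eqref{Links}. So $W=z^3\diag(-z^6,1)$.

\medskip
A {\it network} consists of cables with {\it slots}, and wires joining slots of different cables in pairs. Each slot holds a bit. A cable of width two has an integer $k$ and any number of slots, and its weight is $\tau(\sigma^{k+x_1+\ldots+x_r})$. A cable of width three has three slots with integers $k_i$, and its weight is \eqref{Three} with $h_i=\sigma_1^{k_i+x_i}$. A slot without a wire holds $0$. The {\it value} of the network is the sum, over all choices of the bits, of the product of the weights of the cables and the entries $W(x,y)$ of the wires.

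The weights do not depend on the order of the slots. So we can add the wires one at a time by Lemma \ref{Glue}, appending the required generators of the individual cables in between. Each wire adds four strands and a number of letters linear in the number of strands. Thus, {\it in polynomial time, one can construct a braid word $\beta$ such that $\tau(\beta)$ is the value of the network}. The word is positive if all wires are positive and all the integers $k$, $k_i$ are non-negative.

\subsection{Proof of hardness in (i)}

Satisfiability is NP-complete for formulas in conjunctive normal form in which each variable occurs at most three times \cite{Tov84}. Given such a formula, take a cable of width three for each variable. Give its slots $k_i=1$ for positive occurrences, $k_i=0$ for negative occurrences, and $k_i=2$ if they are unused. Take a cable of width two with $k=1$ for each clause. Join each occurrence to its clause by a positive wire.

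All terms of the value have non-negative coefficients. Consider a non-zero term. At each variable, one of the two products in \eqref{Three} is non-zero. Declare the variable true if the second one is, and false otherwise. Then an occurrence whose slot holds $0$ is a true literal. Each clause has a slot holding $1$, because $\tau(\sigma)=0$, and the other end of the corresponding wire holds $0$. So the formula is satisfied.

Conversely, take a satisfying assignment. Put $0$ at the variable end and $1$ at the clause end of the wire of each true literal, and do the opposite for each false literal. This gives a non-zero term.

Hence the formula is satisfiable if and only if \eqref{R} is sharp for the resulting closed positive braid. By Theorems \ref{ThmUniform} and \ref{ThmAll}, this is also equivalent to the equality in \eqref{MFW}.

\subsection{Proof of (ii)}

By the parsimonious form of the Cook-Levin theorem, it is ${\rm coC_=P}$-hard to decide whether
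\[
S(\varphi)=\sum_{x\text{ satisfies }\varphi}(-1)^{x_1}
\]
is non-zero, where $\varphi$ is a formula in conjunctive normal form with non-empty clauses.

We first rewrite $S(\varphi)$ by a standard device. Form a graph with a triangle for each variable, consisting of its two literals and an auxiliary vertex. Add a vertex for each clause, adjacent to its literals. Put $\epsilon_v=-1$ for the auxiliary vertices, the clause vertices, and the literal $x_1$, and put $\epsilon_v=1$ otherwise. Summing first over the auxiliary and the clause vertices, we see that
\begin{equation}\label{Indep}
S(\varphi)=\sum_{U\text{ independent}}\ \prod_{v\in U}\epsilon_v.
\end{equation}

We now realise \eqref{Indep} by a network with signed wires only. A fragment of a network defines a function of the bits in its free slots, and we consider such functions up to non-zero factors from $\mathbb Q(z)$. Cables of width two give the identity matrix, the matrices
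\[
M_+=\begin{pmatrix}0&1\\1&z\end{pmatrix},\qquad
M_-=\begin{pmatrix}-z&1\\1&0\end{pmatrix},
\]
and the vectors $(1,z)$ and $(-z,1)$. A cable of width three with $k_i=0$ gives a {\it junction}, whose weight is $z$ on $000$, is $1$ on $111$, and is zero otherwise.

Connect two junctions once through $M_+$ and once through $M_-$. The resulting function of the two free slots is symmetric and vanishes exactly on the diagonal. So we obtain $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Since $WJW$ is proportional to $J$, the chain $WJW\cdot\mathrm{Id}\cdot WJW$ is proportional to the identity. From now on, we connect slots by this chain, which simply equates their bits.

Attaching $(-z,1)$ or $J(1,z)=(z,1)$ to a junction gives $\diag(-z^2,1)$ or $\diag(z^2,1)$. Conjugating the first by $J$ gives $\diag(1,-z^2)$. Multiplying this by the second gives $\diag(1,-1)$.

Replace each vertex $v$ of degree $r$ with a ring of $r$ junctions. All its slots then hold the same bit $x_v$, and the ring has weight $z^{r(1-x_v)}$. Replace each edge with $M_-$. The entry $M_-(x,y)$ vanishes for $x=y=1$ and equals $-z^{-1}(-z)^{1-x}(-z)^{1-y}$ otherwise. So the non-zero terms correspond to the independent sets, and up to a constant, $v$ contributes $(-z^2)^{r(1-x_v)}$.

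Insert $\diag(1,-z^2)$ at both ends of every edge. The contribution of $v$ then no longer depends on $x_v$. Finally, for each vertex with $\epsilon_v=-1$, insert $\diag(1,-1)$ at its end of one edge. By \eqref{Indep}, the value of the network is a non-zero multiple of $S(\varphi)$. Therefore, \eqref{R} is sharp for the corresponding closed braid if and only if $S(\varphi)\neq0$. This completes the proof of Theorem \ref{ThmHard}. \qed

\end{document}
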